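\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Nb}{\mathbf N}
\newcommand{\mb}{\mathbf m}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\C}{\mathcal C}
\newcommand{\Ei}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\Lm}{\underline L}
\newcommand{\LM}{\overline L}
\newcommand{\eps}{\varepsilon}

\title{Multifractal spectrum of stable trees on arbitrary sets of levels}
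\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectrum of large masses of the local time and of the mass measure of the stable tree with index $\gamma\in(1,2)$, restricted to a set $F$ of levels, without any regularity assumption on $F$. For the exponents that occur at every level, one formula holds simultaneously for all sets $F$, measurable or not. It involves a dimension profile that runs from the Hausdorff to the packing dimension of $F$ and is not determined by these two numbers. For the exponents that occur only at exceptional levels, and for any analytic set $F$, we compute the spectrum and give a necessary and sufficient condition for an exponent to occur. This proves a conjecture of Balan\c{c}a. The same conclusion holds simultaneously for all analytic sets after almost every translation, which answers another of his questions.
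\end{abstract}

\section{Introduction}

Stable trees describe the genealogy of continuous-state branching processes with branching mechanism $\psi(u)=u^\gamma$. They belong to the L\'evy trees of Le Gall and Le Jan \cite{LL} and Duquesne and Le Gall \cite{DL02,DL05}, and they are the scaling limits of critical Galton--Watson trees with heavy-tailed offspring. Throughout the paper,
\[
 \gamma\in(1,2),\qquad \beta=\frac1{\gamma-1}>1,\qquad \lambda=1-\frac1\gamma .
\]
Let $\Nb$ be the $\sigma$-finite law of the stable tree $\T$. We write $|\sigma|$ for the distance from a vertex $\sigma$ to the root, $h(\T)$ for the height of the tree, and $\T(F)=\{\sigma:|\sigma|\in F\}$. Each level set $\T(a)$ carries a \emph{local time} $\ell^a$, and the \emph{mass measure} is $\mb=\int_0^\infty\ell^a\,da$. A typical level set has dimension $\beta$ and the tree has dimension $\beta+1$ \cite{DL05,HM}.

Unusually large masses are recorded by the exponents
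\[
 \alpha_\ell(\sigma)=\liminf_{r\to0}\frac{\log\ell^{|\sigma|}(B(\sigma,r))}{\log r},\qquad
 \alpha_\mb(\sigma)=\liminf_{r\to0}\frac{\log\mb(B(\sigma,r))}{\log r},
\]
where balls are open. Put $E_\ell(h)=\{\alpha_\ell=h\}$ and $E_\mb(h)=\{\alpha_\mb=h\}$. In our statements, $E_\star(h)$ stands for any one of the three sets
\[
 E_\ell(h),\qquad E_\mb(h+1),\qquad E_\ell(h)\cap E_\mb(h+1).
\]

Berestycki, Berestycki and Schweinsberg \cite{BBS} found that $E_\ell(h)\cap\T(a)$ has Hausdorff dimension $\gamma h-1$, for a fixed level $a$ and $h\in[1/\gamma,\beta]$. Balan\c{c}a \cite[Th.~2]{B} made this uniform. Call $F$ \emph{regular} if $\dimH F=\dimP F$. His main theorem states that, $\Nb$-a.e., for every nonempty regular $F\subset(0,h(\T))$ and every $h\in[1/\gamma,\beta]$,
\begin{equation}\label{eq:old}
 \dimH\bigl(E_\ell(h)\cap\T(F)\bigr)=\dimH\bigl(E_\mb(h+1)\cap\T(F)\bigr)=\gamma h-1+\dimH F .
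\end{equation}
For $h<1/\gamma$ he obtained the same formula, where it is positive, for a fixed Borel set whose initial segments are regular and satisfy a strong form of Frostman's lemma \cite[Th.~4]{B}. Both assumptions reappear in the work of Balan\c{c}a and Mytnik \cite{BM} on super-Brownian motion.

For an irregular Borel set, the arguments of \cite{B} place the dimension in \eqref{eq:old} between $\gamma h-1+\dimH F$ and $\gamma h-1+\dimP F$, and its value is left open. Bounds with the same gap are known for limsup random fractals \cite{KPX} and for random covering sets \cite{J}; see also \cite{Z}, which treats limsup fractals on spherically symmetric trees. We close this gap for stable trees.

The answer requires a new quantity. For $q\ge0$, $d\in\R$ and $0<r\le\delta<1$, set
\begin{equation}\label{eq:gauge}
 \varphi^{d,q}_\delta(r)=\min\bigl\{\delta^d,\ \delta^{\lambda q}r^{d-q}\bigr\},\qquad
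 \M^{d,q}_\delta(A)=\inf\sum_i\varphi_\delta^{d,q}(|U_i|).
\end{equation}
The infimum is over finite or countable covers of $A\subset\R$ by intervals $U_i$ with lengths in $(0,\delta]$. The \emph{profile} of a nonempty set $F\subset\R$ is
\[
 D_q(F)=\inf\Bigl\{d\in\R:\ F=\bigcup_{i\ge1}F_i\ \text{ with }\ \limsup_{\delta\to0}\M_\delta^{d,q}(F_i)<\infty\text{ for all }i\Bigr\}.
\]

\begin{proposition}\label{prop}
The set function $D_q$ is monotone and countably stable. The map $q\mapsto D_q(F)$ is nondecreasing and $1$-Lipschitz, and
\[
 D_0(F)=\dimH F,\qquad \min\{q,\dimP F\}\le D_q(F)\le\dimP F .
\]
If $\Sigma\subset\{1,2,\dots\}$, $f(n)=\#(\Sigma\cap[1,n])$ and $F_\Sigma=\{\sum_{j\in\Sigma}e_j2^{-j}:e_j\in\{0,1\}\}$, then
\begin{equation}\label{eq:digit}
 D_q(F_\Sigma)=\limsup_{n\to\infty}\ \min\Bigl\{\frac{f(n)}n,\ q+\inf_{m\ge n}\frac{f(m)-\lambda qn}{m}\Bigr\}.
\end{equation}
\end{proposition}

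Our main result is the following. No measurability of $F$ is required.

\begin{theorem}\label{th:unif}
$\Nb$-a.e., for every nonempty set $F\subset(0,h(\T))$ and every $h\in[1/\gamma,\beta]$, the set $E_\star(h)\cap\T(F)$ is nonempty and
\begin{equation}\label{eq:main}
 \dimH\bigl(E_\star(h)\cap\T(F)\bigr)=\gamma h-1+D_{\gamma(\beta-h)}(F).
\end{equation}
\end{theorem}

For regular sets this is \eqref{eq:old}. The gauge in \eqref{eq:gauge} has the following interpretation. A typical level is crossed by about $\delta^{1-\gamma h}$ subtrees of size $\delta$ with local time $\delta^h$. Over an interval of length $r$, each of them can be covered either by one ball of radius $\delta$ or by $\delta^hr^{-\beta}$ balls of radius $r$. In dimension $s=\gamma h-1+d$, the cheaper option costs $\varphi^{d,q}_\delta(r)$ in total, with $q=\gamma(\beta-h)$.

Proposition~\ref{prop} and Theorem~\ref{th:unif} immediately give the next statement.

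\begin{corollary}
$\Nb$-a.e., the following hold for every nonempty $F\subset(0,h(\T))$.
\begin{enumerate}[(i)]
\item For $h\in[1/\gamma,\beta/\gamma]$, the dimension in \eqref{eq:main} is $\gamma h-1+\dimP F$.
\item Formula \eqref{eq:old} holds for all $h\in[1/\gamma,\beta]$ if and only if $F$ is regular.
\item If $\dimH F=0$, the dimension in \eqref{eq:main} is $\min\{\gamma h-1+\dimP F,\ \beta\}$.
\end{enumerate}
\end{corollary}

No formula involving only $\dimH F$ and $\dimP F$ can replace \eqref{eq:main}. For instance, let $\Sigma$ consist of the integers in $\bigcup_k(4^k,2\cdot4^k]$. Then $F_\Sigma$ has Hausdorff dimension $1/3$ and packing dimension $2/3$, and the values $n=2\cdot4^k$ in \eqref{eq:digit} give $D_q(F_\Sigma)\ge\min\{2/3,1/3+q/\gamma\}$. Now take the union of a regular set of dimension $1/3$ and a set of Hausdorff dimension $0$ and packing dimension $2/3$. It has the same two dimensions as $F_\Sigma$, but its profile equals $1/3$ for $q\le1/3$.

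Exponents $h<1/\gamma$ are absent from almost every level, so a statement uniform in $F$ is impossible for them. For $d>0$, call a set \emph{$d$-small} if it is a countable union of sets of packing dimension less than $d$. Equivalently, it is a countable union of bounded sets of upper box dimension less than $d$. A set $G$ is $d$-small if $\dimP G<d$ and is not if $\dimP G>d$. The empty set is $d$-small.

\begin{theorem}\label{th:fixed}
Let $F\subset\R$ be analytic and put $G=F\cap(0,h(\T))$. Then, $\Nb$-a.e., for every $h\in[0,1/\gamma)$, the set $E_\star(h)\cap\T(G)$ is empty if and only if $G$ is $(1-\gamma h)$-small. When it is nonempty,
\[
 \dimH\bigl(E_\star(h)\cap\T(G)\bigr)=\gamma h-1+\dimP G .
\]
\end{theorem}

This is again \eqref{eq:main}, since $\gamma(\beta-h)>1$ in this range. Balan\c{c}a conjectured that the Frostman assumption in \cite[Th.~4]{B} is unnecessary. Theorem~\ref{th:fixed} removes it, together with regularity. He also showed that the infimum of $\alpha_\ell$ is $(1-\dimP G)/\gamma$ and gave a sufficient condition for it to be attained \cite[Th.~5]{B}. Theorem~\ref{th:fixed} gives the exact condition when $\dimP G>0$; when $\dimP G=0$, it is always attained by Theorem~\ref{th:unif}.

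Finally, it is asked in \cite{B}, for regular sets, whether uniformity in $F$ can be recovered by discarding a null set of translations, as in Kaufman's theorem on linear Brownian motion \cite{K}. This is true for all analytic sets.

\begin{theorem}\label{th:kauf}
$\Nb$-a.e., for every analytic set $F\subset\R$ and for Lebesgue-almost every $y\in\R$, the conclusions of Theorem~\ref{th:fixed} hold for all $h\in[0,1/\gamma)$ with $G=(F+y)\cap(0,h(\T))$.
\end{theorem}

As in \cite{B}, we do not consider local time exponents larger than $\beta$.

Our lower bounds do not use the mass distribution principle. Given an economical cover, we construct one vertex with the prescribed exponent that the cover misses. This is close in spirit to the point-to-set principle of Lutz and Lutz \cite{Lutz}. The main probabilistic input, Lemma~\ref{lem:expand}, says that the heavy subtrees over \emph{any} family of levels are well spread. It is proved by the union bound familiar from random expanders \cite{P}. From \cite{B} we take the decomposition into subtrees rooted on a grid of levels, the tail estimates of Lemma~\ref{lem:tail}, and the use of exponential moments along alternate grid intervals. We include proofs of what we need, so that no result of \cite{B} is assumed.

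Section~\ref{sec:not} recalls the basic properties of stable trees and sets up the decomposition. Section~\ref{sec:prelim} contains all the probabilistic estimates. Section~\ref{sec:spec} deduces the theorems by deterministic arguments, first the upper bounds and then the lower bounds.

\section{Stable trees: notations and main properties}\label{sec:not}

Let $L_a=\ell^a(\T)$, and let $\G_a$ be the $\sigma$-field of the truncated tree $\{|\sigma|\le a\}$. We use the following facts from \cite[Th.~1.4.1]{DL02} and \cite[Sections 3 and 4]{DL05}.

\medskip\noindent\textbf{Local time.} $\Nb$-a.e., the map $a\mapsto\ell^a$ is weakly c\`adl\`ag and $\ell^a$ is a finite measure carried by $\T(a)$. For fixed $a>0$, the measure $\ell^a$ is determined by the tree truncated at $a$, the events $\{L_a>0\}$ and $\{h(\T)>a\}$ agree a.e., and
\[
 \Nb(1-e^{-\mu L_a})=u_a(\mu):=\bigl((\gamma-1)a+\mu^{1-\gamma}\bigr)^{-\beta},\qquad
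 \Nb(h(\T)>a)=v(a):=((\gamma-1)a)^{-\beta}.
\]
In particular $\Nb(L_a)=1$.

\medskip\noindent\textbf{Branching property.} Fix $b>0$ and let $S_i$ be the connected components of $\{|\sigma|>b\}$. The closure $\overline{S_i}$ is obtained by adding a root $\sigma_i\in\T(b)$. Under $\Nb(\,\cdot\mid h(\T)>b)$ and given $\G_b$, the points $(\sigma_i,\overline{S_i})$ form a Poisson process with intensity $\ell^b\otimes\Nb$. For $u>0$, the restriction of $\ell^{b+u}$ to $S_i$ is the local time of $\overline{S_i}$ at level $u$.

\medskip\noindent\textbf{Ray--Knight theorem.} Given $\G_b$, the process $(L_{b+t})_{t\ge0}$ is a continuous-state branching process $X$ started from $L_b$, with $\mathbb E_y\,e^{-\mu X_t}=e^{-yu_t(\mu)}$. It is a Feller process and a martingale.

\medskip
We record two consequences. A nonnegative martingale stays at zero once it or its left limit vanishes. Hence, $\Nb$-a.e.,
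\begin{equation}\label{eq:pos}
 L\text{ is bounded away from $0$ on compact subsets of }(0,h(\T)).
\end{equation}
Next, $\Nb(L_ae^{-\mu L_a})=(1+(\gamma-1)a\mu^{\gamma-1})^{-\beta-1}$ is the Laplace transform of a stable subordinator evaluated at an independent gamma time. So the law of $L_a$ has no atom in $(0,\infty)$.

\medskip\noindent\textbf{Scales.} Fix an integer $k_0\ge1$ and the \emph{window} $W=[2^{-k_0},2^{k_0})$. We work under the probability $\mathbb P=\Nb(\,\cdot\mid h(\T)>2^{-k_0-1})$, and at the end we use all the countably many windows. Let $L^*=\sup\{L_u:u\ge2^{-k_0-1}\}<\infty$. The letter $K$ denotes constants that do not depend on the scale. Put
\[
 \delta_n=2^{-n^2},\qquad \eta_n=2^{\lceil n^{3/2}\rceil}.
\]
We constantly use that $\delta_n/\delta_{n+1}=2^{2n+1}$, and that $K^n\le\eta_n^{\eps}$ and $\eta_n\le\delta_n^{-\eps}$ for large $n$, whatever $K,\eps>0$.

For $n>k_0$, let $\D_n$ be the family of intervals $[j\delta_n,(j+1)\delta_n)$ contained in $W$. We write $I_n(a)$ for the one containing $a$, and $\D_n(A)$ for those meeting $A$. For a bounded set $A$, let $N_n(A)$ be the least number of intervals of length $\delta_n$ needed to cover it. Then $\#\D_n(A)\le2N_n(A)$, and $\#\D_n(A)\ge N_n(A)$ if $A\subset W$. The \emph{base} of $I\in\D_n$ is $b(I)=\min I-\delta_n$. Note that
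\begin{equation}\label{eq:base}
 \delta_m/2<b(J)-b(I)<2\delta_m\qquad\text{if }I\in\D_m,\ J\in\D_n,\ J\subset I,\ m<n .
\end{equation}

\medskip\noindent\textbf{Cells.} A \emph{cell of generation $n$ over $I\in\D_n$} is a pair $C=(I_C,S_C)$, where $I_C=I$ and $S_C$ is a component of $\{|\sigma|>b(I)\}$ that reaches above $b(I)+\delta_n/2$. We add a \emph{root cell} $(W,\T)$, of generation $k_0$. A cell $C'$ \emph{descends} from $C$ if $I_{C'}\subset I_C$ and $S_{C'}\subset S_C$. If $I_{C'}\subset I_C$ and $C'$ does not descend from $C$, then $S_{C'}\cap S_C=\emptyset$. By \eqref{eq:base}, a cell has exactly one ancestor in each earlier generation.

The \emph{trace} of $C$ is $S_C\cap\T(I_C)$. Each $\sigma\in\T(W)$ lies in the trace of exactly one cell $C_n(\sigma)$ of generation $n$. Two points in the same trace of generation $n$ are at distance less than $4\delta_n$. Distinct traces over the same interval are at distance at least $2\delta_n$. Thus a set of diameter less than $\delta_n$ meets at most two traces of generation $n$.

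For union bounds we need deterministic names for cells. The \emph{label} of a cell $C$ over $I\in\D_n$ is $(I,i)$, where $i$ is the rank of $\ell^{b(I)+\delta_n/2}(S_C)$ among the cells over $I$. There are a.s.\ no ties, since the law of $L_{\delta_n/2}$ has no positive atom. The labelling depends only on the tree truncated at $b(I)+\delta_n/2$. The root cell has its own label, and an unused label stands for $S_C=\emptyset$.

For a cell $C$ over $I\in\D_n$, put
\[
 \Lm(C)=\inf_{\delta_n/2\le u<2\delta_n}\ell^{b(I)+u}(S_C),\qquad
 \LM(C)=\sup_{0<u\le3\delta_n}\ell^{b(I)+u}(S_C).
\]
For $p>0$, we call $C$
\[
 \text{\emph{$p$-heavy} if }\Lm(C)\ge(\delta_n/p)^{1/\gamma},\qquad
 \text{\emph{$p$-large} if }\LM(C)\ge(\delta_n/p)^{1/\gamma}.
\]
The parameter $p$ is the order of the expected number of such cells over one interval. We mostly take it in the set
\[
 P_n=\{2^{-j}\delta_n^{-\beta}:j=0,1,2,\dots\}\cap[\delta_n^2,\infty),\qquad\#P_n\le Kn^2 .
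\]
A cell is \emph{good} if it is $\delta_n^{-\beta}$-heavy, that is, if $\Lm(C)\ge\delta_n^\beta$. For $p\in P_n$, every $p$-heavy cell is good.

\section{Preliminary technical lemmas}\label{sec:prelim}

The first lemma is a version of \cite[Lemmas 3.5 and 3.6]{B}.

\begin{lemma}\label{lem:tail}
There is $c_0\in(0,1)$ such that, for all $\delta>0$ and $x\ge\delta^\beta$,
\[
 c_0\,\delta x^{-\gamma}\le\Nb\Bigl(\inf_{\delta/2\le u<2\delta}L_u\ge x\Bigr)\le\Nb\Bigl(\sup_{0<u\le3\delta}L_u\ge x\Bigr)\le c_0^{-1}\delta x^{-\gamma}.
\]
\end{lemma}

\begin{proof}
We have $u_{\delta a}(\mu)=\delta^{-\beta}u_a(\delta^\beta\mu)$ and $\gamma\beta-\beta=1$, so scaling reduces the claim to $\delta=1\le x$. Since $u_a(\mu)=\mu-a\mu^\gamma+o(\mu^\gamma)$ at $0$, the Tauberian theorem \cite[Th.~8.1.6]{BGT} gives $\Nb(L_a\ge x)\sim c_ax^{-\gamma}$ as $x\to\infty$, with $c_a>0$.

If $X$ starts from $y\to\infty$, its Laplace transform shows that $X_3/y\to1$ in probability. The convergence holds in $L^1$ because the mean is $1$. By Doob's inequality, there is $y_0$ such that
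\[
 \mathbb P_y\Bigl(\inf_{t\le3}X_t\ge y/2\Bigr)\ge\tfrac12\qquad(y\ge y_0).
\]
The Markov property at level $1/2$ now bounds the measure of the first event from below by $\frac12\Nb(L_{1/2}\ge\max\{2x,y_0\})$. For $x\ge2y_0$, apply the strong Markov property at the first $u\ge\eps$ with $L_u>x/2$, and let $\eps\to0$. This bounds the measure of the second event by $2\Nb(L_3\ge x/4)$. For $1\le x\le2y_0$, the maximal inequality bounds it by $2/x$.
\end{proof}

For $p\in P_n$, let $\pi_n(p)$ be the measure of the first event in Lemma~\ref{lem:tail}, with $\delta=\delta_n$ and $x=(\delta_n/p)^{1/\gamma}$. Thus $c_0p\le\pi_n(p)\le p/c_0$.

An \emph{$n$-region} is a pair $R=(C,\Ei)$, where $C$ is a cell and $\Ei$ is a finite family of cells, all of generations less than $n$. For $J\in\D_n$, put
\[
 R_J=S_C\setminus\bigcup\{S_D:D\in\Ei,\ J\subset I_D\}\quad\text{if }J\subset I_C,
\]
and $R_J=\emptyset$ otherwise. Define
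\[
 Z_p(R,J)=\#\{p\text{-heavy cells }(J,S):S\subset R_J\},\qquad
 \Lambda_p(R,J)=\pi_n(p)\,\ell^{b(J)}(R_J),
\]
and $\Delta_p=Z_p-\Lambda_p$. We write $C$ for the region $(C,\emptyset)$. Let also $Y_p(J)$ be the number of $p$-large cells over $J$. When a family $\J\subset\D_n$ replaces $J$ in any of these symbols, we mean the sum over $J\in\J$.

\begin{lemma}\label{lem:exp}
Let $p\in P_n$, and let $R$ be an $n$-region specified by deterministic labels. For deterministic numbers $t_J\in[-\frac12,\frac12]$ and a deterministic family $\J\subset\D_n$,
\begin{gather}
 \mathbb E\exp\sum_{J\in\D_n}\bigl(t_J\Delta_p(R,J)-2t_J^2\Lambda_p(R,J)\bigr)\le1,\label{eq:exp}\\
 \mathbb E\,\Delta_p(R,\J)^2\le2\,\mathbb E\,\Lambda_p(R,\J).\label{eq:var}
\end{gather}
\end{lemma}

\begin{proof}
Only labels whose intervals contain $J$ affect $R_J$. By \eqref{eq:base}, the set $R_J\cap\T(b(J))$ is therefore determined by the tree truncated at $b(J)$. A component above $b(J)$ lies in $R_J$ if and only if its root does. So, given $\G_{b(J)}$, the variable $Z=Z_p(R,J)$ is Poisson with mean $\Lambda=\Lambda_p(R,J)$. It is also $\G_{b(J)+2\delta_n}$-measurable. Since $e^t-1-t\le t^2$ on $[-1,1]$,
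\[
 \mathbb E\bigl[\exp\bigl(2t_J(Z-\Lambda)-4t_J^2\Lambda\bigr)\bigm|\G_{b(J)}\bigr]\le1 .
\]
Split the intervals $[j\delta_n,(j+1)\delta_n)$ according to the parity of $j$. Within each class, successive conditioning shows that the product of these exponentials has mean at most $1$. The Cauchy--Schwarz inequality gives \eqref{eq:exp}. Within each class, the variables $Z-\Lambda$ are also orthogonal, with second moments $\mathbb E\Lambda$. This gives \eqref{eq:var}.
\end{proof}

\begin{lemma}\label{lem:count}
Almost surely, the following hold for all large $n$.
\begin{enumerate}[(a)]
\item There are at most $\delta_n^{-\beta-2}$ cells of generation at most $n$.
\item $Y_p(\D_n)\le2^np/\delta_n$ for all $p\in P_n$.
\item $Y_p(J)\le2^n(1+p)$ for all $p>0$ and $J\in\D_n$.
\item A cell $C$ of generation in $(k_0,n)$ has at most $2^n(1+\LM(C)\delta_n^{-\beta})$ descendants over each $J\in\D_n$.
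\end{enumerate}
\end{lemma}

\begin{proof}
By the branching property and Lemma~\ref{lem:tail}, the quantities in (a) and (b) have means at most $K\delta_n^{-\beta-1}$ and $Kp/\delta_n$. Markov's inequality and the Borel--Cantelli lemma prove both claims. By (a), for large $n$ all labels in use up to generation $n$ belong to a deterministic set of size at most $e^{Kn^2}$. All union bounds over labels are taken over this set.

A Poisson variable with mean $\Lambda$ exceeds $2\Lambda+x$ with probability at most $e^{-x}$. Apply this conditionally on $\G_{b(J)}$, with $x=2^{n-1}$, to three kinds of variables:
\begin{itemize}
\item $Y_p(J)$ for $p\in P_n$, with mean at most $pL^*/c_0$;
\item the number of all cells over $J$, with mean at most $K\delta_n^{-\beta}L^*$;
\item the number of descendants over $J\subset I_C$ of a labelled cell $C$, with mean $v(\delta_n/2)\ell^{b(J)}(S_C)\le K\delta_n^{-\beta}\LM(C)$.
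\end{itemize}
There are at most $e^{Kn^2}$ such variables, so a.s.\ all the bounds hold for large $n$. The third kind gives (d). The second gives (c) for $p>\delta_n^{-\beta}$. For smaller $p$, round $p$ up to an element of $P_n$ not exceeding $2\max\{p,\delta_n^2\}$, and use the first kind.
\end{proof}

In the next lemma, both the family of intervals and the region may depend on the whole tree. This is the source of the uniformity in Theorem~\ref{th:unif}.

\begin{lemma}\label{lem:expand}
Almost surely, for all large $n$, all $p\in P_n$, all $\J\subset\D_n$ and all $n$-regions $R=(C,\Ei)$,
\begin{equation}\label{eq:expand}
 Z_p(R,\J)\ge\tfrac12\Lambda_p(R,\J)-2^n(\#\J+\#\Ei).
\end{equation}
\end{lemma}

\begin{proof}
Fix $p$, a nonempty $\J$ and the labels of $R$, and let $k=\#\J+\#\Ei$. Take $t_J=-\frac14\mathbf 1_{J\in\J}$ in \eqref{eq:exp}. This gives $\mathbb E\exp\bigl(\frac14(\frac12\Lambda_p(R,\J)-Z_p(R,\J))\bigr)\le1$, so \eqref{eq:expand} fails with probability at most $\exp(-2^nk/4)$. For given $k$, there are at most $\exp(Kn^2k)$ choices of the data. The series $\sum_{k\ge1}\exp(k(Kn^2-2^n/4))$ is summable over large $n$, and the Borel--Cantelli lemma applies.
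\end{proof}

Inequality \eqref{eq:expand} is useless when $p$ is small, which is the case for $h<1/\gamma$. We then use the following substitute. A bounded set $A\subset\R$ is \emph{generic} for the tree if, for all large $n$ and all $p\in P_n$,
\begin{equation}\label{eq:generic}
 Y_p(\D_n(A))\le4^n\,pN_n(A)\qquad\text{and}\qquad\sum_C\Delta_p(C,\D_n(A))^2\le16^n\,pN_n(A).
\end{equation}
Here and in the next proof, $C$ runs over all cells of generation less than $n$, including the root cell.

\begin{lemma}\label{lem:generic}
(i) Each fixed bounded set is almost surely generic.

(ii) Almost surely, for every bounded set $A$, the set $A+y$ is generic for almost every $y$.
\end{lemma}

\begin{proof}
Cells over the same interval have disjoint components. Hence
\begin{equation}\label{eq:sumC}
 \sum_C\Lambda_p(C,J)\le n\,\pi_n(p)L_{b(J)},\qquad\sum_CZ_p(C,J)\le n\,Y_p(J).
\end{equation}
By Lemma~\ref{lem:tail}, \eqref{eq:var} and \eqref{eq:sumC}, both left sides in \eqref{eq:generic} have mean at most $KnpN_n(A)$. Markov's inequality and the Borel--Cantelli lemma prove (i).

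For (ii), let $J_j=[j\delta_n,(j+1)\delta_n)$, with $\Delta_p(C,J_j)=0$ if $J_j\not\subset W$. Put
\[
 \widehat\Delta_C(\xi)=\sum_j\Delta_p(C,J_j)e^{\mathrm ij\xi},\qquad T_C=Z_p(C,\D_n)+\Lambda_p(C,\D_n).
\]
By \eqref{eq:sumC} and Lemma~\ref{lem:count}(b), a.s.\ for large $n$ and all $p\in P_n$,
\begin{equation}\label{eq:T}
 \sum_CT_C\le4^np/\delta_n\le\delta_n^{-\beta-2}.
\end{equation}
We claim that, a.s.\ for large $n$ and for all $p$ and $C$,
\begin{equation}\label{eq:fourier}
 \sup_\xi|\widehat\Delta_C(\xi)|^2\le2^nT_C .
\end{equation}
This is clear if $T_C\le1$, since $|\widehat\Delta_C|\le T_C$. For the other cells, apply \eqref{eq:exp} with the coefficients $\pm2^{-l}\cos(j\xi)$ and $\pm2^{-l}\sin(j\xi)$. Here $l$ is an integer in $[1,(\beta+2)n^2]$, and $\xi$ lies in a grid of mesh $\delta_n^{\beta+4}$ in $[0,2\pi]$. Counting also $p$ and the label of $C$, there are at most $e^{Kn^2}$ choices. For each of them, the sum in \eqref{eq:exp} exceeds $n^3$ with probability at most $e^{-n^3}$. So, a.s.\ for large $n$ and for all these choices,
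\[
 |\widehat\Delta_C(\xi)|\le2\bigl(2^{1-l}T_C+2^ln^3\bigr).
\]
If $T_C>1$, then \eqref{eq:T} allows us to choose $l$ with $\sqrt{T_C}<2^l\le2\sqrt{T_C}$. The bound becomes $4(1+n^3)\sqrt{T_C}$. Moreover $|\widehat\Delta_C'|\le KT_C/\delta_n\le K\delta_n^{-\beta-3}$, so leaving the grid adds at most $1$. This proves \eqref{eq:fourier}.

Now fix a tree satisfying these bounds, and any nonempty bounded set $A$. The set of $y$ for which $A+y$ meets a given $J\in\D_n$ is $J-A$. It is a union of nondegenerate intervals, hence Borel, and its measure is at most $2\delta_nN_n(A)$. By Lemma~\ref{lem:count}(b),
\[
 \int_\R Y_p(\D_n(A+y))\,dy\le2\cdot2^npN_n(A).
\]
For $y_0\in[0,\delta_n)$, the set $H=\{j\in\mathbb Z:J_j\cap(A+y_0)\ne\emptyset\}$ has at most $2N_n(A)$ elements. Parseval's identity and \eqref{eq:fourier} give
\[
 \sum_{k\in\mathbb Z}\Delta_p\bigl(C,\D_n(A+y_0+k\delta_n)\bigr)^2=\sum_{k\in\mathbb Z}\Bigl(\sum_{j\in H}\Delta_p(C,J_{j+k})\Bigr)^2\le2N_n(A)\,2^nT_C .
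\]
Summing over $C$, integrating over $y_0$ and using \eqref{eq:T}, we get
\[
 \int_\R\sum_C\Delta_p(C,\D_n(A+y))^2\,dy\le2\cdot8^npN_n(A).
\]
Since $N_n(A+y)=N_n(A)$, the set of $y$ for which \eqref{eq:generic} fails for $A+y$ at generation $n$ has measure at most $4\cdot2^{-n}\#P_n$. The Borel--Cantelli lemma for Lebesgue measure concludes the proof.
\end{proof}

\section{Multifractal spectrum of stable trees}\label{sec:spec}

From now on we fix a tree satisfying \eqref{eq:pos} and the conclusions of Lemmas~\ref{lem:count} and~\ref{lem:expand}. The meaning of ``$n$ large'' may depend on the tree, on $h$ and on the sets considered. Given $h\in[0,\beta]$, we write
\[
 \theta=\gamma h-1,\qquad q=\gamma(\beta-h)=\beta-\theta,\qquad\text{so that}\quad\lambda q=1/\gamma-\lambda\theta .
\]

\subsection{Dimension profile and scaling exponents}

Two facts follow directly from \eqref{eq:gauge}:
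\begin{gather}
 \varphi_\delta^{d,q}\equiv\delta^d\quad\text{if }d\le q,\label{eq:flat}\\
 \M_\delta^{d,q}(A)\le(\delta/\delta')^{|d|+q}\,\M^{d,q}_{\delta'}(A)\quad\text{if }\delta'\le\delta.\label{eq:change}
\end{gather}

\begin{proof}[Proof of Proposition~\ref{prop}]
The gauge is nonincreasing in $d$, so $D_q$ is monotone and countably stable. It is nondecreasing in $q$, and $\varphi_\delta^{d+\eps,q+\eps}\le\varphi_\delta^{d,q}$. This gives the monotonicity and the Lipschitz bound in $q$. Recall that $\dimP F$ is the infimum of $\sup_i\dimB F_i$ over countable decompositions of $F$ into bounded sets \cite[Prop.~3.8]{F}. Hence $\varphi_\delta^{d,q}\le\delta^d$ gives $D_q(F)\le\dimP F$, and \eqref{eq:flat} gives $D_q(F)\ge\min\{q,\dimP F\}$. For $d\ge0$ we have $\varphi_\delta^{d,0}(r)=r^d$, so $D_0=\dimH$.

Let $d_*$ be the right side of \eqref{eq:digit}. The set $F_\Sigma$ is covered by $2^{f(m)}$ intervals of length $2^{-m}$. If $d>d_*$, then for each large $n$ some $m\ge n$ satisfies $2^{f(m)}\varphi^{d,q}_{2^{-n}}(2^{-m})\le1$. By \eqref{eq:change}, $D_q(F_\Sigma)\le d$.

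Suppose now that $d+\eps<d_*$ with $\eps>0$. For infinitely many $n$, we have $2^{-f(m)}\le2^{-\eps n}\varphi^{d,q}_{2^{-n}}(2^{-m})$ for all $m\ge n$. The measure $\nu$ on $F_\Sigma$ given by independent fair digits assigns mass at most $3\cdot2^{-f(m)}$ to any interval of length at most $2^{-m}$. For these $n$, it follows that $\M^{d,q}_{2^{-n}}(A)\ge K^{-1}2^{\eps n}\nu^*(A)$ for every $A$, where $\nu^*$ is the outer measure. Any countable decomposition of $F_\Sigma$ has a piece of positive outer measure, so $D_q(F_\Sigma)\ge d$.
\end{proof}

For $\sigma\in\T(W)$, define
\[
 \alpha^-(\sigma)=\liminf_{n\to\infty}\frac{\log\LM(C_n(\sigma))}{\log\delta_n},\qquad
 \alpha^+(\sigma)=\liminf_{n\to\infty}\frac{\log\Lm(C_n(\sigma))}{\log\delta_n},
\]
and put $E(h)=\{\alpha^-=\alpha^+=h\}$ and $E^-(h)=\{\alpha^-\le h\}$. The next lemma lets us treat the local time and the mass measure together.

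\begin{lemma}\label{lem:expo}
We have $E(h)\subset E_\star(h)\cap\T(W)\subset E^-(h)$.
\end{lemma}

\begin{proof}
Let $a=|\sigma|$ and $C=C_n(\sigma)$. The ball $B(\sigma,\delta_n)$ lies in $S_C$, below the level $b(I_C)+3\delta_n$. The ball $B(\sigma,4\delta_n)$ contains the trace of $C$. Therefore
\begin{align*}
 \ell^a(B(\sigma,\delta_n))&\le\LM(C),& \mb(B(\sigma,\delta_n))&\le2\delta_n\LM(C),\\
 \ell^a(B(\sigma,4\delta_n))&\ge\Lm(C),& \mb(B(\sigma,4\delta_n))&\ge\delta_n\Lm(C).
\end{align*}
Since $\log\delta_{n+1}/\log\delta_n\to1$, both $\alpha_\ell(\sigma)$ and $\alpha_\mb(\sigma)-1$ lie between $\alpha^-(\sigma)$ and $\alpha^+(\sigma)$.
\end{proof}

\subsection{Upper bound estimates}

Both upper bounds start from the following observation, valid for every $\eps>0$:
\begin{equation}\label{eq:io}
 \sigma\in E^-(h)\ \Longrightarrow\ C_n(\sigma)\text{ is $\delta_n^{-\theta-\eps}$-large for infinitely many }n .
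\end{equation}

\begin{lemma}\label{lem:ub1}
For every $h\in[1/\gamma,\beta]$ and every nonempty $F\subset W$,
\[
 \dimH(E^-(h)\cap\T(F))\le\theta+D_q(F).
\]
\end{lemma}

\begin{proof}
By countable stability, we may assume that $d\ge0$ and $\M_\delta^{d,q}(F)<K$ for small $\delta$, and show that the dimension is at most $s=\theta+d$. Fix $\eps>0$. Let $\mathcal B_n$ be the family of $p$-large cells of generation $n$, where $p=\delta_n^{-\theta-\eps}>1$. By Lemma~\ref{lem:count}(c), at most $2^{n+1}p$ of them lie over any one interval.

If $d>q$, we remove the $1$-large cells from $\mathcal B_n$. By Lemma~\ref{lem:count}(b) there are at most $2^{n+1}/\delta_n$ of these. The vertices lying in infinitely many of their traces thus form a set of dimension at most $1<\beta<s$, which we may ignore. Each remaining cell is $p'$-large but not $(p'/2)$-large, for some $p'=2^{-j}p>1$ with $j\ge0$. By Lemma~\ref{lem:count}(c), the sum of $\LM$ over the remaining cells over one interval is at most
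\[
 \sum_{p'}2^{n+1}p'\,(2\delta_n/p')^{1/\gamma}\le K2^n\delta_n^{1/\gamma}p^\lambda\le K2^n\delta_n^{\lambda q-\eps}.
\]
Also $p=\delta_n^{q-\beta-\eps}\le\delta_n^{\lambda q-\eps}\delta_m^{-\beta}$ for $m\ge n$. Hence, when $d>q$, Lemma~\ref{lem:count}(d) gives, for all $m\ge n$ and $I\in\D_m$,
\begin{equation}\label{eq:desc}
 \#\{\text{cells over $I$ descending from }\mathcal B_n\}\le K4^m\delta_n^{\lambda q-\eps}\delta_m^{-\beta}.
\end{equation}

We return to general $d$. Write $\varphi=\varphi_{\delta_n}^{d,q}$, and cover $F$ by intervals $U_i$ of lengths $r_i\le\delta_n$ with $\sum_i\varphi(r_i)\le K$. We cover the part of the traces of $\mathcal B_n$ that lies in $\T(U_i)$ in one of two ways. The cost of a cover is the sum of the diameters to the power $s+2\eps$.

If $\varphi(r_i)=\delta_n^d$, use the traces of the cells of $\mathcal B_n$ over the at most two intervals of $\D_n(U_i)$. The cost is at most
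\[
 K2^n\delta_n^{-\theta-\eps}\delta_n^{s+2\eps}=K2^n\delta_n^\eps\varphi(r_i).
\]
Otherwise $d>q$, by \eqref{eq:flat}. Choose $m\ge n$ with $\delta_{m+1}<r_i\le\delta_m$, and use the traces of the descendants of $\mathcal B_n$ over $\D_m(U_i)$. By \eqref{eq:desc}, the cost is at most
\[
 K4^m\delta_n^{\lambda q-\eps}\delta_m^{d-q+2\eps}\le K4^m\delta_m^\eps(\delta_m/\delta_{m+1})^{d-q}\varphi(r_i).
\]
For large $n$, both costs are at most $2^{-n}\varphi(r_i)$. The total cost is therefore summable in $n$, and \eqref{eq:io} shows that the dimension is at most $s+2\eps$.
\end{proof}

\begin{lemma}\label{lem:ub2}
Let $h\in[0,1/\gamma)$ and let $A\subset W$ be generic. Then $E^-(h)\cap\T(A)$ is empty if $\theta+\dimB A<0$. Otherwise its Hausdorff dimension is at most $\theta+\dimB A$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$ and round $\delta_n^{-\theta-\eps}$ up to the next element of $P_n$. By \eqref{eq:generic}, for large $n$ there are at most $\delta_n^{-(\theta+\dimB A+2\eps)}$ cells over $\D_n(A)$ that are $\delta_n^{-\theta-\eps}$-large. Both claims follow from \eqref{eq:io} on letting $\eps\to0$.
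\end{proof}

\subsection{Lower bound estimates}

For $s\ge0$, an \emph{$s$-system} is a sequence of families $\C_n$ of cells of generation $n$ with $\#\C_n\le\delta_n^{-s}$. A vertex $\sigma$ \emph{escapes} the system if $C_n(\sigma)\notin\C_n$ for all large $n$.

\begin{lemma}\label{lem:system}
If $\Gamma\subset\T(W)$ is nonempty and $s>\dimH\Gamma$, there is an $s$-system that no vertex of $\Gamma$ escapes.
\end{lemma}

\begin{proof}
Take $s'\in(\dimH\Gamma,s)$. There are sets $U_i$ and positive numbers $r_i\ge\operatorname{diam}U_i$ with $\sum r_i^{s'}\le1$, such that each vertex of $\Gamma$ lies in infinitely many $U_i$. At most $\delta_{n+1}^{-s'}$ indices satisfy $\delta_{n+1}\le r_i<\delta_n$. Let $\C_n$ consist of the cells of generation $n$ whose traces meet one of the corresponding sets. Then $\#\C_n\le2\delta_{n+1}^{-s'}\le\delta_n^{-s}$ for large $n$. Replace the finitely many other families by empty ones.
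\end{proof}

We now set up a construction of escaping vertices that is common to the three theorems. Fix $h\in[0,\beta]$, an $s$-system $(\C_n)$, and numbers $p_n\in P_n$, defined for large $n$, such that
\begin{equation}\label{eq:pn}
 \log p_n/\log(1/\delta_n)\to\theta .
\end{equation}
Put $x_n=(\delta_n/p_n)^{1/\gamma}$. Then $x_n\ge\delta_n^\beta$ and $x_n=\delta_n^{h+o(1)}$. Let $\Hi_n$ be the family of $(p_n/\eta_n)$-large cells of generation $n$. We fix a large integer $n_*>k_0$, and call a cell \emph{forbidden} if it belongs to $\C_n\cup\Hi_n$ for some $n\ge n_*$. A strict descendant $C'$ of $C$ is a \emph{clean descendant} if no cell strictly between $C$ and $C'$ in the genealogy is forbidden.

\begin{lemma}\label{lem:chain}
Let $C^1,C^2,\dots$ be cells of generations $n_*\le n_1<n_2<\cdots$. Suppose that each $C^j$ is $p_{n_j}$-heavy and not forbidden, and that $C^{j+1}$ is a clean descendant of $C^j$. If $a\in\bigcap_jI_{C^j}$, then some vertex of $E(h)\cap\T(a)$ escapes $(\C_n)$.
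\end{lemma}

\begin{proof}
The sets $S_{C^j}\cap\T(a)$ are compact and decreasing. They are nonempty because they have positive local time. Let $\sigma$ belong to all of them. For $n\ge n_1$ the cell $C_n(\sigma)$ is not forbidden. Thus $\sigma$ escapes, and $\LM(C_n(\sigma))<\eta_n^{1/\gamma}x_n$, which gives $\alpha^-(\sigma)\ge h$. Also $\Lm(C_{n_j}(\sigma))\ge x_{n_j}$, which gives $\alpha^+(\sigma)\le h$. As $\alpha^-\le\alpha^+$, we have $\sigma\in E(h)$.
\end{proof}

Put
\[
 \kappa=c_0/4,\qquad c_1=\kappa2^{-\beta},\qquad w_m=\kappa^{-m}\delta_m^\beta .
\]
Let $C$ be a cell of generation $k\ge n_*$ and let $a\in I_C$. Denote by $f_m$ the number of forbidden descendants of $C$ over $I_m(a)$, and set
\[
 \Phi_a(C)=\sum_{m>k}w_mf_m .
\]
We call $C$ \emph{$a$-safe} if it is good, it is not forbidden, and $\Phi_a(C)\le\Lm(C)/2$. The next lemma says that a safe cell keeps enough local time when its forbidden descendants are removed.

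\begin{lemma}\label{lem:safe}
If $n_*$ is large enough, the following holds. Let $C$ be an $a$-safe cell of generation $k\ge n_*$, and let $n\ge k^2$. For every family $\Ei$ of forbidden descendants of $C$ of generations less than $n$, and every $p\in P_n$,
\[
 \Lambda_p\bigl((C,\Ei),I_n(a)\bigr)\ge2c_1^np .
\]
\end{lemma}

\begin{proof}
Let $D$ be a good cell of generation $m-1\ge n_*$, and let $J\in\D_m$ be contained in $I_D$. By \eqref{eq:base} and Lemma~\ref{lem:expand}, the number of good descendants of $D$ over $J$ is at least
\[
 \tfrac12c_0\Lm(D)\delta_m^{-\beta}-2^m\ \ge\ \kappa\Lm(D)\delta_m^{-\beta}\ \ge\ w_{m-1}/w_m .
\]
The first inequality holds for $n_*$ large, because $\Lm(D)\delta_m^{-\beta}\ge2^{2m-1}$.

For $m>k$, let $g_m$ be the number of good, non-forbidden, clean descendants of $C$ over $I_m(a)$. The display gives
\[
 g_{k+1}w_{k+1}\ge\Lm(C)-f_{k+1}w_{k+1},\qquad g_mw_m\ge g_{m-1}w_{m-1}-f_mw_m\quad(m>k+1).
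\]
Hence
\[
 g_{n-1}w_{n-1}\ge\Lm(C)-\Phi_a(C)\ge\tfrac12\delta_k^\beta\ge\tfrac12\,2^{-\beta n}.
\]
Let $J=I_n(a)$ and $R=(C,\Ei)$. The cells counted by $g_{n-1}$ have disjoint components, all contained in $R_J$. By \eqref{eq:base}, each has local time at least $\delta_{n-1}^\beta=\kappa^{n-1}w_{n-1}$ at level $b(J)$. So $\Lambda_p(R,J)\ge c_0p\,\kappa^{n-1}2^{-\beta n}/2=2c_1^np$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:unif}}

Let $h\in[1/\gamma,\beta]$, so that $0\le\theta\le\beta$. Let $p_n$ be the least element of $P_n$ with $p_n\ge\max\{\delta_n^{-\theta},\eta_n\}$. Then \eqref{eq:pn} holds. The sequence $\max\{\delta_n^{-\theta}/\eta_n,1\}$ is eventually nondecreasing, and $\max\{\delta_n^q,\eta_n\delta_n^\beta\}$ is eventually nonincreasing. We may therefore take $n_*$ so large that
\begin{equation}\label{eq:mono}
 1\le p_m/\eta_m\le2p_n/\eta_n,\qquad p_n\delta_n^\beta\le2p_m\delta_m^\beta\qquad(n_*\le m\le n),
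\end{equation}
and, by Lemma~\ref{lem:count}(c),
\begin{equation}\label{eq:H}
 \#\{\text{cells of $\Hi_m$ over }I\}\le2^{m+1}p_m/\eta_m\qquad(m\ge n_*,\ I\in\D_m).
\end{equation}

We single out the intervals over which the construction may fail at generation $n$. Call $J\in\D_n$ \emph{blocked} if there is a cell $C$ of generation in $[n_*,\sqrt n]$ that is $a$-safe for some $a\in J$ and has fewer than $p_n\eta_n^{-1/2}$ clean $p_n$-heavy descendants over $J$. Let $\U_n$ consist of
\begin{itemize}
\item the blocked intervals of $\D_n$;
\item the intervals of $\D_n$ carrying more than $p_n/\eta_n$ cells of $\C_n$;
\item for each $m>n$, the intervals of $\D_m$ carrying more than $p_nx_n\delta_m^{-\beta}/\eta_m$ cells of $\C_m$.
\end{itemize}
Let $\Omega$ be the set of levels that are covered by $\U_n$ for all large $n$.

\begin{lemma}\label{lem:few}
Either $\Omega$ is empty or $D_q(\Omega)\le s-\theta$. If all the families $\C_n$ are empty, then $\Omega$ is empty.
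\end{lemma}

\begin{proof}
Put $M_n=\sum_{m\le n}\#\C_m\le n\delta_n^{-s}$. Fix a cell $C$ of generation in $[n_*,\sqrt n]$, and let $\J$ be the family of intervals of $\D_n$ that are blocked because of $C$. Let $\Ei$ consist of the forbidden descendants of $C$, of generations less than $n$, whose intervals contain a member of $\J$. By \eqref{eq:mono} and \eqref{eq:H}, for large $n$,
\[
 \#\J+\#\Ei\le M_n+4^n(p_n/\eta_n)\,\#\J .
\]
For $J\in\J$, the number $Z_{p_n}((C,\Ei),J)$ counts exactly the clean $p_n$-heavy descendants of $C$ over $J$. Lemmas~\ref{lem:expand} and~\ref{lem:safe} thus give
\[
 p_n\eta_n^{-1/2}\,\#\J\ \ge\ c_1^np_n\,\#\J-2^nM_n-8^n(p_n/\eta_n)\,\#\J .
\]
For large $n$, uniformly in $C$, it follows that $\#\J\le2(2/c_1)^nM_n/p_n$. By Lemma~\ref{lem:count}(a), there are at most $2^{(\beta+2)n}$ choices of $C$. So at most $\eta_nM_n/p_n$ intervals are blocked when $n$ is large. In particular, $\U_n$ is eventually empty if all the $\C_m$ are empty.

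We have $p_n\ge\delta_n^{-\theta}$ and $p_nx_n=\delta_n^{1/\gamma}p_n^\lambda\ge\delta_n^{\lambda q}$. Hence, for large $n$ and all $m>n$,
\[
 \#(\U_n\cap\D_n)\le2n\eta_n\delta_n^{\theta-s},\qquad\#(\U_n\cap\D_m)\le\eta_m\delta_m^{\beta-s}\delta_n^{-\lambda q}.
\]
Take $d=s-\theta+2\eps$ with $\eps>0$. Use the first term of the gauge on $\D_n$ and the second on $\D_m$. For large $n$, we obtain
\[
 \sum_{I\in\U_n}\varphi^{d,q}_{\delta_n}(|I|)\le2n\eta_n\delta_n^{2\eps}+\sum_{m>n}\eta_m\delta_m^{2\eps}\le\delta_n^\eps .
\]
Let $\Omega_k$ be the set of levels covered by every $\U_n$ with $n\ge k$. By \eqref{eq:change}, for large $n$ and $\delta_n\le\delta<\delta_{n-1}$, we have $\M_\delta^{d,q}(\Omega_k)\le K^n\delta_n^\eps$, which tends to $0$. Since $\Omega=\bigcup_k\Omega_k$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:escape}
If $a\in W\cap(0,h(\T))$ and $a\notin\Omega$, then some vertex of $E(h)\cap\T(a)$ escapes $(\C_n)$.
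\end{lemma}

\begin{proof}
Call $n$ \emph{free} if $\U_n$ does not cover $a$. There are infinitely many free $n$. If $n$ is free and large, at most $(1+2^{n+1})p_n/\eta_n$ cells over $I_n(a)$ are forbidden, by \eqref{eq:H}. Moreover, by \eqref{eq:mono}, \eqref{eq:H} and $\delta_n^\beta\le x_n$,
\begin{align*}
 \sum_{C\text{ over }I_n(a)}\Phi_a(C)
 &\le\sum_{m>n}\kappa^{-m}\eta_m^{-1}\bigl(p_nx_n+2^{m+1}p_m\delta_m^\beta\bigr)\\
 &\le p_nx_n\sum_{m>n}\kappa^{-m}\eta_m^{-1}(1+2^{m+2})\ \le\ p_nx_n\eta_n^{-3/4}.
\end{align*}
So at most $2p_n\eta_n^{-3/4}$ cells over $I_n(a)$ have $\Phi_a>x_n/2$. Consequently, for large free $n$,
\begin{equation}\label{eq:select}
 \text{among any $p_n\eta_n^{-1/2}$ or more $p_n$-heavy cells over $I_n(a)$, one is $a$-safe.}
\end{equation}

Apply Lemma~\ref{lem:expand} to the root cell. It shows that at least $\frac12c_0p_nL_{b(I_n(a))}-2^n$ cells over $I_n(a)$ are $p_n$-heavy. By \eqref{eq:pos} and $p_n\ge\eta_n$, this exceeds $p_n\eta_n^{-1/2}$ for large $n$. Thus \eqref{eq:select} provides an $a$-safe $p_{n_1}$-heavy cell $C^1$, of some generation $n_1\ge n_*$.

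Given an $a$-safe cell $C^j$ of generation $n_j$, choose a large free $n\ge n_j^2$. The interval $I_n(a)$ is not blocked, so $C^j$ has at least $p_n\eta_n^{-1/2}$ clean $p_n$-heavy descendants over it. By \eqref{eq:select} one of them is $a$-safe, and we call it $C^{j+1}$. Lemma~\ref{lem:chain} applies to the resulting sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unif}]
Both sides of \eqref{eq:main} are countably stable, so we may assume that $F$ lies in a window $W$. Put $\Gamma=E(h)\cap\T(F)$. Lemmas~\ref{lem:few} and~\ref{lem:escape}, applied to the empty system, show that $\Gamma\ne\emptyset$.

Let $s>\dimH\Gamma$, and take the $s$-system of Lemma~\ref{lem:system}. No vertex of $\Gamma$ escapes it, so $F\subset\Omega$ by Lemma~\ref{lem:escape}. Lemma~\ref{lem:few} then gives $D_q(F)\le s-\theta$. Hence $\dimH\Gamma\ge\theta+D_q(F)$, and Lemmas~\ref{lem:expo} and~\ref{lem:ub1} yield \eqref{eq:main}. The only null sets discarded are those of Section~\ref{sec:not} and of Lemmas~\ref{lem:count} and~\ref{lem:expand}, which depend on neither $F$ nor $h$.
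\end{proof}

\subsubsection{Proofs of Theorems~\ref{th:fixed} and~\ref{th:kauf}}

When $h<1/\gamma$, the level has to be constructed together with the vertex. Analyticity ensures that the limiting level belongs to the given set. We use a standard kernel argument from descriptive set theory; compare \cite{S}.

\begin{lemma}\label{lem:kernel}
Let $d>0$, and let $G$ be a bounded analytic set that is not $d$-small. There exist a nonempty Polish space $X$, a countable base $\mathcal O$ of nonempty open sets of $X$, and a continuous map $\phi:X\to G$ such that, for each $O\in\mathcal O$,
\begin{enumerate}[(i)]
\item $\dimB\phi(O)\ge d$;
\item $\phi(O)$ meets $(a,a+\eps)$ for every $a\in\phi(O)$ and every $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G$ as the image of the Baire space under a continuous map $\phi$. By the Lindel\"of property, the union of all open sets with $d$-small image has $d$-small image. Its complement $X_0$ is therefore closed and nonempty, and no nonempty relatively open subset of $X_0$ has $d$-small image. Fix a countable base $\mathcal O_0$ of nonempty open sets of $X_0$. Its members satisfy (i).

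A subset of $\R$ has only countably many points that are isolated from the right. Let $H$ be the countable set of all such points of all the sets $\phi(O)$, $O\in\mathcal O_0$. Singletons are $d$-small, so the fibres of $\phi$ in $X_0$ are closed and nowhere dense. Thus $X=X_0\setminus\phi^{-1}(H)$ is a dense $G_\delta$ in $X_0$, hence Polish. For $O\in\mathcal O_0$, the set $\phi(O\cap X)$ is dense in $\phi(O)$ and avoids $H$. So the sets $O\cap X$ satisfy (i) and (ii).
\end{proof}

\begin{lemma}\label{lem:lb2}
Let $h\in[0,1/\gamma)$ and $d\ge-\theta$. Let $G\subset W$ have closure in $(0,h(\T))$, and let $X,\mathcal O,\phi$ be as in Lemma~\ref{lem:kernel}. If all the sets $\phi(O)$, $O\in\mathcal O$, are generic, then $E(h)\cap\T(G)$ is nonempty and has Hausdorff dimension at least $\theta+d$.
\end{lemma}

\begin{proof}
Put $s=\theta+d$. Since $\theta<0$ and $d\le1$, we have $0\le s<1$. By Lemma~\ref{lem:system}, it suffices to find, for any $s$-system $(\C_n)$, a vertex of $E(h)\cap\T(G)$ that escapes it.

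\smallskip
\emph{Step 1: choice of $p_n$.} List the sets $\phi(O)$ as $A_1,A_2,\dots$, each infinitely often. Choose $m_1<m_2<\cdots$ with $N_{m_j}(A_j)\ge\delta_{m_j}^{-d+1/j}$. Put $\eps_{m_j}=2/j$, and $\eps_n=0$ for all other $n$. For large $n$, let $p_n$ be the least element of $P_n$ with $p_n\ge\eta_n\delta_n^{-\theta-\eps_n}$. Then \eqref{eq:pn} holds. We take $n_*$ so large that $p_n\le1$ and $p_n/\eta_n\in P_n$ for $n\ge n_*$. In particular $x_n\ge\delta_n$. For each $A=\phi(O)$, the sequence
\[
 r_n(A)=p_nN_n(A)\,\delta_n^s/\eta_n
\]
is unbounded, because $r_{m_j}(A_j)\ge\delta_{m_j}^{-1/j}\ge2^j$.

\smallskip
\emph{Step 2: few cells are unsafe.} By Lemma~\ref{lem:count}(c), at most $2^{m+1}$ cells of $\Hi_m$ lie over any one interval. Since $s<1<\beta$, for large $n$ we have
\[
 \sum_{m>n}2^{m+1}w_m\le\delta_n/4,\qquad\sum_{m>n}w_m\,\#\C_m\le\delta_n^{1-s}/4 .
\]
By the first bound, the families $\Hi_m$ contribute at most $\delta_n/4$ to $\Phi_a(C')$, for every cell $C'$ of generation $n$ and every $a\in I_{C'}$. By the second, the same is true of the families $\C_m$, except for at most $\delta_n^{-s}$ cells $C'$. Apart from these exceptions, every non-forbidden $p_n$-heavy cell $C'$ of generation $n$ is $a$-safe for all $a\in I_{C'}$.

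\smallskip
\emph{Step 3: the inductive step.} Call a pair $(C,O)$, with $O\in\mathcal O$, \emph{admissible} if $\phi(O)\subset I_C$ and either $C$ is the root cell or $C$ is $a$-safe for all $a\in I_C$. Fix such a pair and put $A=\phi(O)$. By Step~1, there are arbitrarily large $n$ such that $r_n(A)\ge1$ and $r_n(A)\ge r_m(A)$ for all $m\in[n_*,n]$. Take such an $n$, and put $Q=p_nN_n(A)$ and $\J=\D_n(A)$. Then
\[
 \delta_m^{-s}\le Q/\eta_n,\qquad p_mN_m(A)/\eta_m\le Q/\eta_n\qquad(n_*\le m\le n).
\]
The first inequality in \eqref{eq:generic} holds for $A$ at all but finitely many generations, and these contain finitely many cells. Hence, for $n$ large,
\begin{equation}\label{eq:forb}
 1+\#\{\text{forbidden cells of generation}\le n\text{ whose interval meets }A\}\le5^nQ/\eta_n .
\end{equation}

If $C$ is the root cell, put $\Ei=\emptyset$. Otherwise, consider the forbidden descendants of $C$, of generations less than $n$, whose intervals meet $A$. Let $\Ei$ consist of those that do not descend from another one. Put $R=(C,\Ei)$. In the first case by \eqref{eq:pos}, and in the second by Lemma~\ref{lem:safe}, we have for large $n$
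\[
 \Lambda_{p_n}(R,\J)\ge c_1^np_n\#\J\ge c_1^nQ .
\]
The members of $\Ei$ whose intervals contain a given $J$ have disjoint components, all contained in $S_C$. Therefore
\[
 \Delta_{p_n}(R,\J)=\Delta_{p_n}(C,\J)-\sum_{D\in\Ei}\Delta_{p_n}(D,\J).
\]
By the Cauchy--Schwarz inequality, \eqref{eq:forb} and the second inequality in \eqref{eq:generic},
\[
 |\Delta_{p_n}(R,\J)|\le(5^nQ/\eta_n)^{1/2}(16^nQ)^{1/2}\le9^n\eta_n^{-1/2}Q .
\]
Thus $Z_{p_n}(R,\J)\ge\frac12c_1^nQ$ for large $n$. Among the cells counted here, at most $5^nQ/\eta_n$ are forbidden, and at most $\delta_n^{-s}\le Q/\eta_n$ are exceptions in Step~2. So one of them, say $C'$, is $p_n$-heavy and $a$-safe for all $a\in I_{C'}$. If $C$ is not the root cell, then $C'$ is a clean descendant of $C$.

The interval $I_{C'}$ meets $\phi(O)$. By Lemma~\ref{lem:kernel}(ii), so does its interior. Fix a complete metric on $X$. By continuity, there is $O'\in\mathcal O$, of diameter at most $1/n$, with $\overline{O'}\subset O$ and $\phi(O')\subset I_{C'}$. The pair $(C',O')$ is admissible.

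\smallskip
\emph{Step 4: conclusion.} Start from the root cell and any $O\in\mathcal O$. Iterating Step~3 gives admissible pairs $(C^j,O^j)$, $j\ge1$. The sets $O^j$ have a common point $z$, and $a=\phi(z)$ belongs to $G$ and to every $I_{C^j}$. Lemma~\ref{lem:chain} provides the required vertex.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{th:fixed} and~\ref{th:kauf}]
We attach to an analytic set $F$ a countable family $\mathcal A$ of bounded sets, which does not depend on the tree. Let $V$ run over the bounded open intervals with rational endpoints that meet $F$. Put $d_V=\dimP(F\cap V)$, and let $d$ run over the positive elements of $\mathbb Q\cup\{d_V\}$. If $F\cap V$ is $d$-small, put in $\mathcal A$ the pieces of a countable decomposition of $F\cap V$ into sets of upper box dimension less than $d$. Otherwise, put in $\mathcal A$ the sets $\phi(O)$ given by Lemma~\ref{lem:kernel} for $F\cap V$ and $d$.

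Suppose that $A+y$ is generic for every $A\in\mathcal A$ and every window that the tree reaches. By Lemma~\ref{lem:generic}(i), this holds $\Nb$-a.e.\ when $F$ is fixed and $y=0$. By Lemma~\ref{lem:generic}(ii), outside one $\Nb$-null set it holds for every $F$ and almost every $y$. It therefore suffices to derive the conclusions of Theorem~\ref{th:fixed} for $G=(F+y)\cap(0,h(\T))$ under this assumption.

Fix $h\in[0,1/\gamma)$, so that $|\theta|=1-\gamma h$. The set $G$ is the countable union of the sets $G_V=(F\cap V)+y$ for which $\overline V+y\subset(0,h(\T))$. Each of them lies in a window, and the properties in Lemma~\ref{lem:kernel} are preserved by translation. We use Lemma~\ref{lem:expo} to pass from $E(h)$ and $E^-(h)$ to $E_\star(h)$.

If $G_V$ is $|\theta|$-small, then it is $d$-small for some positive $d\le|\theta|$ in $\mathbb Q\cup\{d_V\}$. By Lemma~\ref{lem:ub2}, $E_\star(h)\cap\T(G_V)$ is empty.

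If $G_V$ is not $|\theta|$-small, then $d_V\ge|\theta|$. Apply Lemma~\ref{lem:ub2} to the decompositions with rational $d\downarrow d_V$. Apply Lemma~\ref{lem:lb2} with $d=d_V$ if $d_V=|\theta|$, and with rational $d\uparrow d_V$ otherwise. Together they show that $E_\star(h)\cap\T(G_V)$ is nonempty and has Hausdorff dimension $\theta+d_V$.

Finally, $G$ is $|\theta|$-small if and only if every $G_V$ is. If $G$ is not $|\theta|$-small, then $\dimP G$ is the supremum of $d_V$ over the pieces that are not $|\theta|$-small, since the other pieces have $d_V\le|\theta|$. Countable stability of the Hausdorff dimension completes the proof.
\end{proof}

\end{document}
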